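\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kk}{\Bbbk}
\newcommand{\tCF}{\underline{CF}}
\newcommand{\tHF}{\underline{HF}}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tors}{\operatorname{Tors}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Heegaard Floer Homology Is Not Cup Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of \cite{lidman} states that $HF^\infty(Y,\spinc)$ is isomorphic to Mark's cup homology, mod 2, for every three-manifold $Y$ and torsion Spin$^c$ structure $\spinc$. We show that this statement is false: there is a manifold with $b_1=14$ for which the two ranks are $5120$ and $5184$. We give a short proof of a corrected theorem, valid for all $Y$ and torsion $\spinc$, in which the triple cup product is replaced by a sum over trees. We also prove the original statement for $b_1\le 8$.
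\end{abstract}

\section{Introduction}

Among the Heegaard Floer groups of a closed, connected, oriented three-manifold $Y$, the group $HF^\infty$ is the closest to classical topology. For a torsion Spin$^c$ structure $\spinc$ it is governed by the integral triple cup product form
\[
\mu_Y\in\Lambda^3\big(H_1(Y;\Z)/\Tors\big),\qquad \mu_Y(\phi_1,\phi_2,\phi_3)=\langle\phi_1\smile\phi_2\smile\phi_3,[Y]\rangle .
\]
We work over $\F=\Z/2\Z$ unless we say otherwise. We write $\kk=\F[U,U^{-1}]$, with $\deg U=-2$, and $\rk$ for rank over $\kk$.

Ozsv\'ath and Szab\'o constructed a spectral sequence from $\Lambda^*H^1(Y;\Z)\otimes\Z[U,U^{-1}]$ to the integral version of $HF^\infty(Y,\spinc)$ \cite{hfpa}. They conjectured that its only differential is the contraction $U^{-1}\iota_{\mu_Y}$ \cite[Conjecture 4.10]{plumbed}. Mark studied the homology of this differential under the name \emph{cup homology} \cite{mark}. We denote its mod 2 version by $HC^\infty(Y)$. Kronheimer and Mrowka proved the monopole analogue of the conjecture in characteristic zero \cite{km}. Theorem 1.1 of Lidman's paper \cite{lidman} states that
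\begin{equation}\label{claim}
HF^\infty(Y,\spinc)\cong HC^\infty(Y)\quad\text{as relatively graded $\kk$-modules} \tag{$*$}
\end{equation}
for all $Y$ and all torsion $\spinc$.

Our aim was a simpler proof of \eqref{claim}. We do not give one, because \eqref{claim} is false in this generality.

\begin{theorem}\label{counterexample}
There is a three-manifold $Y$ such that $H_1(Y;\Z)$ is free on fourteen classes $x$, $y$, $a_j,b_j,c_j,d_j$ $(j=1,2,3)$ and
\[
\mu_Y=x\wedge\sum_{j=1}^3(a_j\wedge d_j+b_j\wedge c_j+c_j\wedge d_j)+y\wedge\sum_{j=1}^3(a_j\wedge b_j+c_j\wedge d_j),
\]
and whose torsion Spin$^c$ structure $\spinc_0$ satisfies
\[
\rk HF^\infty(Y,\spinc_0)=5120,\qquad \rk HC^\infty(Y)=5184 .
\]
\end{theorem}

To state the correct calculation, let $T$ be a nonempty collection of triples in $\{1,\dots,n\}$ and let $V(T)$ be their union. The \emph{incidence graph} of $T$ has a node for each triple and for each element of $V(T)$, and joins each triple to its three elements. We call $T$ a \emph{tree} if this graph is a tree. In that case $|V(T)|=2|T|+1$.

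\begin{theorem}\label{formula}
Let $\spinc$ be a torsion Spin$^c$ structure on any $Y$. Choose a basis $\xi_1,\dots,\xi_n$ of $H_1(Y;\Z)/\Tors$, and write $\xi_I=\bigwedge_{i\in I}\xi_i$ and $\mu_Y=\sum_I\mu_I\xi_I$. As a relatively graded $\kk$-module, $HF^\infty(Y,\spinc)$ is the homology of $\Lambda^*H^1(Y;\Z)\otimes\kk$ with differential
\[
\sum_T U^{-|T|}\,\iota_{\xi_{V(T)}},
\]
where $T$ runs over the trees made of triples $I$ with $\mu_I$ odd.
\end{theorem}

The trees with one triple give the cup differential. The following part of \eqref{claim} therefore survives.

\begin{corollary}\label{survives}
For torsion $\spinc$ we have $\rk HF^\infty(Y,\spinc)\le\rk HC^\infty(Y)$. The isomorphism \eqref{claim} holds if $b_1(Y)\le 8$, or if $\mu_Y$ is divisible mod 2 by a linear form.
\end{corollary}

The inequality is Corollary 5.2 of \cite{lidman}. It is the reverse inequality in that paper that fails, and Remark~\ref{gap} locates the problem.

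\begin{remark}
The closest earlier work is that of Lin and Miller Eismeier \cite{lme}. Using Hirsch algebras, they compute $\overline{HM}$ over $\Z$ by a complex whose differential is $U^{-1}\iota_{\mu}+U^{-2}\iota_{\mu^{\circ2}}+\cdots$. By \cite{klt} this also computes $HF^\infty$. Mod 2, their $\mu^{\circ2}$ is our sum over trees with two triples. Theorem~\ref{formula} should be viewed as a mod 2 form of their theorem, and our contribution to it is the short proof.

They ask whether their homology always agrees with cup homology, and they found agreement in about a thousand random examples with $b_1\le12$. The answer is no; Remark~\ref{check} shows this directly from their formula. By universal coefficients, Theorem~\ref{counterexample} also rules out an isomorphism between $HF^\infty$ and cup homology over $\Z$. We make no claim about the degeneration of the integral spectral sequence, where extension problems intervene.
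\end{remark}

The idea of the proof is to keep totally twisted coefficients until the last step. Every three-form is obtained from that of a connected sum of three-tori and copies of $S^1\times S^2$ by identifying variables two at a time. Each identification is realized by one surgery, which restricts the twisted complex to a subgroup of $H^1$. One change of variables in a Koszul complex computes this restriction. The link surgery formula is not needed.

Several ingredients come from elsewhere. Building the cup product one piece at a time by surgery follows Cochran, Gerges and Orr \cite{cgo} and Lidman \cite{lidman}, and the cross term in Lemma~\ref{merge} already appears in \cite[Lemma 10.1]{lidman}. The surgery argument in Section~\ref{surgerysection} is of the kind used in \cite{hfpa,bg}. The comparison of a two-form with its exponential arises for $\Sigma_g\times S^1$ in \cite{jm,fme}. The same trees occur in the work of Masbaum and Vaintrob on triple linking numbers \cite{mv}. Our search for an example was guided by the fact that tensor products of modules in characteristic $p$ can depend on the choice of coproduct \cite{ci}.

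\section{Review of Twisted Coefficients}\label{review}

For torsion $\spinc$, the totally twisted complex $\tCF^\infty(Y,\spinc)$ is a relatively $\Z$-graded complex of free modules over $\F[H^1(Y;\Z)]\otimes\kk$. The group $H^1(Y;\Z)$ acts in degree zero, and setting its elements equal to $1$ gives $CF^\infty(Y,\spinc)$ \cite[Section 8]{hfpa}. The natural map $\tHF^\infty\to\tHF^+$ is an isomorphism in all large degrees. If $H_1(Y;\Z)$ is free, there is a unique torsion Spin$^c$ structure $\spinc_0$, and we write $C(Y)=\tCF^\infty(Y,\spinc_0)$.

We use the following published results.

\begin{enumerate}
\item[(F1)] $H_*(C(Y))\cong\kk$, with $H^1(Y;\Z)$ acting trivially \cite[Theorem 10.12]{hfpa}.

\item[(F2)] There is a quasi-isomorphism $C(Y_1)\otimes_\kk C(Y_2)\to C(Y_1\#Y_2)$ which is linear over $\F[H^1(Y_1\#Y_2;\Z)]\otimes\kk$. This is the chain map of \cite[Proposition 2.3]{bg}, the twisted form of \cite[Theorem 6.2]{hfpa}, with $U$ inverted.

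\item[(F3)] Let $Z_0$ and $Z_1$ be the $0$- and $1$-surgeries on a nullhomologous knot in a three-manifold $Z$. Let $W$ be the two-handle cobordism from $Z$ to $Z_0$, so that $\F[H^1(Z_0;\Z)]=\F[H^1(Z;\Z)][t^{\pm1}]$. Each $\mathfrak t\in\mathrm{Spin}^c(W)$ gives triangle-counting chain maps $f^\infty_{\mathfrak t}$ and $f^+_{\mathfrak t}$ from the totally twisted complexes of $Z$ to those of $Z_0$. They are compatible with $\tCF^\infty\to\tCF^+$, linear over $\F[H^1(Z;\Z)][U]$, and homogeneous when $\mathfrak t$ is torsion \cite{triangles}. Summing over Spin$^c$ structures, there is an exact sequence of $\F[t^{\pm1}]$-modules
\[
\tHF^+(Z)[t^{\pm1}]\longrightarrow\tHF^+(Z_0)\longrightarrow\tHF^+(Z_1)[t^{\pm1}]
\]
whose first map is the $t$-linear extension of $\sum_{\mathfrak t}(f^+_{\mathfrak t})_*$ \cite[Theorems 9.21 and 9.23]{hfpa}. See also \cite[Section 2]{lr}.

\item[(F4)] For the three-torus, $\rk HF^\infty(\mathbb T^3,\spinc_0)=6$ \cite[Proposition 1.9]{absgraded}.

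\item[(F5)] For torsion $\spinc$, the relatively graded module $HF^\infty(Y,\spinc)$ depends only on the isomorphism class of $(H^1(Y;\Z),\mu_Y)$ \cite{hfcoho}.
\end{enumerate}

Fact (F5) serves only to pass from our model manifolds to arbitrary $Y$. It is not used for Theorem~\ref{counterexample}.

\begin{definition}
Let $G$ be a finitely generated free abelian group. Consider graded complexes over $\F[G]\otimes\kk$ that are free over $\F[G]$ in each degree. Two of them are \emph{equivalent}, written $\simeq$, if they are joined by a zigzag of such complexes and homogeneous $\F[G]\otimes\kk$-linear quasi-isomorphisms.
\end{definition}

Equivalence is preserved by restriction to a subgroup of $G$. It is preserved by tensor products over $\kk$, since every graded $\kk$-module is free. It is also preserved by setting a basis element $t$ of $G$ equal to $1$: apply the five lemma to
\[
0\longrightarrow C\xrightarrow{\ t+1\ }C\longrightarrow C/(t+1)C\longrightarrow0 .
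\]
In particular, the equivalence class of $C(Y)$ determines $HF^\infty(Y,\spinc_0)$.

\section{What Does Surgery Do to the Twisted Complex?}\label{surgerysection}

\begin{lemma}\label{surgery}
Suppose $H_1(Y;\Z)$ is free. Let $Y'$ be an integral surgery on a knot $\gamma\subset Y$ whose homology class is primitive. Then $H_1(Y';\Z)=H_1(Y;\Z)/[\gamma]$, so that $H^1(Y';\Z)$ is the annihilator of $[\gamma]$ in $H^1(Y;\Z)$. The form $\mu_{Y'}$ is the restriction of $\mu_Y$ to this subgroup, and $C(Y')$ is equivalent to the restriction of $C(Y)$ to it.
\end{lemma}

\begin{proof}
Some closed oriented surface meets $\gamma$ algebraically once, and after tubing it meets $\gamma$ exactly once. Puncturing it gives a Seifert surface for the dual knot in $Y'$, and shows that $Y$ is $0$-surgery on that knot. Let $W$ be the resulting cobordism from $Y'$ to $Y$. Seen from the other end, $W$ is a two-handle attached along $\gamma$. Hence
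\[
H_1(Y';\Z)\cong H_1(W;\Z)\cong H_1(Y;\Z)/[\gamma],\qquad H^2(W;\Z)\cong H^2(Y;\Z).
\]
The statement about $\mu_{Y'}$ follows because $[Y]=[Y']$ in $H_3(W;\Z)$. Moreover, exactly one $\mathfrak t\in\mathrm{Spin}^c(W)$ restricts to $\spinc_0$ on $Y$, and it is torsion. We show that $f^\infty_{\mathfrak t}:C(Y')\to C(Y)$ is a quasi-isomorphism.

Apply (F3) with $Z=Y'$ and $Z_0=Y$. Let $z\in\tHF^+(Y,\spinc_0)$ be a nonzero class of large degree. By (F1), $(t+1)z=0$. Multiplication by $t+1$ is injective on $\tHF^+(Z_1)[t^{\pm1}]$, so $z$ maps to zero there. By exactness, $z$ lies in the $\F[t^{\pm1}]$-span of the image of $(f^+_{\mathfrak t})_*$. Thus $(f^+_{\mathfrak t})_*$ is nonzero in large degrees, where it agrees with $(f^\infty_{\mathfrak t})_*$. By (F1), the latter is a nonzero homogeneous map $\kk\to\kk$, and so it is an isomorphism.
\end{proof}

\section{Koszul Complexes and Trees}

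For a finite set $V$, put
\[
\Lambda_V=\kk[\xi_v:v\in V]/(\xi_v^2),\qquad R_V=\F[t_v^{\pm1}:v\in V],
\]
with $\deg\xi_v=-1$ and $\deg t_v=0$. These rings are commutative. Any element of the ideal generated by the $\xi_v$ has square zero.

\begin{definition}
For $\tau\in\Lambda_V$ of degree $-1$, the complex $K(\tau)$ is $R_V\otimes\Lambda_V$ with differential given by multiplication by
\[
\sum_{v\in V}(t_v+1)\xi_v+\tau .
\]
\end{definition}

For disjoint sets of variables, $K(\tau)\otimes_\kk K(\tau')=K(\tau+\tau')$. Setting every $t_v=1$ in $K(\tau)$ leaves $\Lambda_V$ with multiplication by $\tau$. When the $\xi_v$ are a basis of $H_1(Y;\Z)/\Tors$, we identify $\Lambda_V$ with $\Lambda^*H^1(Y;\Z)\otimes\kk$ by sending $\xi_J$ to the product of the dual basis vectors indexed by $V-J$. This preserves the relative grading and turns multiplication into contraction. In particular, the cup complex is $(\Lambda_V,U^{-1}\mu_Y)$.

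\begin{lemma}\label{base}
For any bases of the first cohomology groups,
\[
C(S^3)\simeq K(0),\qquad C(S^1\times S^2)\simeq K(0),\qquad C(\mathbb T^3)\simeq K(U^{-1}\xi_1\xi_2\xi_3),
\]
where $|V|=0,1,3$ respectively.
\end{lemma}

\begin{proof}
Let $Y$ be one of these manifolds. Take $\tau=0$ if $|V|<3$, and $\tau=cU^{-1}\xi_1\xi_2\xi_3$ if $|V|=3$, with $c\in\F$ to be chosen. Write $e_J=\xi_{V-J}$. The differential of $K(\tau)$ sends $e_J$ to $\sum_{v\in J}(t_v+1)e_{J-v}$, with the additional term $cU^{-1}e_\emptyset$ when $|J|=3$. The Koszul complex on the elements $t_v+1$ resolves $\F$. Filtering by $|J|$ therefore shows that $H_*(K(\tau))$ is free of rank one over $\kk$, generated by $e_\emptyset$.

We define a linear chain map $f:K(\tau)\to C(Y)$ by induction on $|J|$. Let $f(e_\emptyset)$ be a homogeneous cycle generating $H_*(C(Y))$, and declare its degree to be $0$. At each later stage,
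\[
z_J=\sum_{v\in J}(t_v+1)f(e_{J-v})
\]
is a cycle of degree $|J|-1$. We apply (F1). If $|J|=1$, then $z_J$ is a boundary because $t_v$ acts trivially on homology. If $|J|=2$, it is a boundary because its degree is odd. If $|J|=3$, we can choose $c$ so that $z_J+cU^{-1}f(e_\emptyset)$ is a boundary. In each case let $f(e_J)$ be a chain of degree $|J|$ with that boundary.

The map $f$ sends a generator of homology to a generator, so it is a quasi-isomorphism. If $c$ were $0$, then $HF^\infty(\mathbb T^3,\spinc_0)$ would have rank $8$, contradicting (F4).
\end{proof}

The next lemma is the main computation. Fix distinct $v,v'\in V$, and write $\xi,t$ and $\xi',t'$ for the corresponding variables.

\begin{lemma}\label{merge}
Suppose $\tau$ has no terms linear in the $\xi_w$. Write
\[
\tau=A+\xi B+\xi'C+\xi\xi'D,
\]
where $A,B,C,D$ involve neither $\xi$ nor $\xi'$. Restrict $K(\tau)$ to the subgroup generated by $s=tt'$ and the $t_w$ with $w\ne v,v'$. The result is equivalent to
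\[
K\big(A+\theta(B+C+BC)\big),
\]
where $\theta$ is the exterior variable corresponding to $s$.
\end{lemma}

\begin{proof}
Put $\beta=1+B$ and $\beta'=1+C$. Since $B$ has no constant term, $\beta^2=1$. The differential of $K(\tau)$ is multiplication by
\[
F=F_0+\xi(t+\beta)+\xi'(t'+\beta')+\xi\xi'D,\qquad F_0=A+\sum_{w\neq v,v'}(t_w+1)\xi_w .
\]
Replace $t,t',\xi,\xi'$ by the new variables $t$, $s$, $\theta=\beta\xi'$ and $\zeta=\xi+t'\theta$. This change is invertible, and $\theta^2=\zeta^2=0$. Expanding gives
\[
F=F'+\zeta(t+\epsilon),\qquad F'=F_0+\theta(s+\beta\beta'),\qquad \epsilon=\beta(1+\theta D).
\]
Let $S$ be the subring generated over $\kk$ by $s^{\pm1}$, $\theta$ and the variables $t_w^{\pm1},\xi_w$ with $w\ne v,v'$. Then $F'\in S$, the element $\epsilon$ is a unit of degree zero in $S$, and
\[
K(\tau)=S[t^{\pm1}]\oplus\zeta S[t^{\pm1}].
\]
The map $g+\zeta h\mapsto h|_{t=\epsilon}$ is an $S$-linear chain map onto $(S,F')$. Its kernel is the mapping cone of the isomorphism
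\[
t+\epsilon:S[t^{\pm1}]\longrightarrow(t+\epsilon)S[t^{\pm1}],
\]
so the kernel is acyclic. Finally, $s+\beta\beta'=(s+1)+B+C+BC$, and hence $(S,F')$ is the complex in the statement.
\end{proof}

A \emph{hypergraph} $\Gamma$ will mean a finite set $V$ of vertices and a finite family of edges, each an ordered triple of distinct vertices. Repeated edges are allowed. Trees in $\Gamma$ are defined by incidence graphs, as in the introduction. Set
\[
\mu_\Gamma=\sum_{\text{edges }(u,v,w)}\xi_u\wedge\xi_v\wedge\xi_w\in\Lambda^3\Z^V,\qquad
\tau_\Gamma=\sum_{\text{trees }T}U^{-|T|}\xi_{V(T)}\in\Lambda_V .
\]

\begin{lemma}\label{trees}
Suppose no edge of $\Gamma$ contains both $v$ and $v'$. Let $\Gamma'$ be obtained by identifying them to a single vertex, with variable $\theta$. If $\tau_\Gamma=A+\xi B+\xi'C+\xi\xi'D$ as above, then $\tau_{\Gamma'}=A+\theta(B+C+BC)$.
\end{lemma}

\begin{proof}
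A set of edges is a tree in $\Gamma'$ in exactly two situations. The first is that it is a tree in $\Gamma$ containing at most one of $v,v'$. These sets contribute $A+\theta B+\theta C$. The second is that it is a union of two vertex-disjoint trees in $\Gamma$, one through $v$ and one through $v'$. These sets contribute $\theta BC$, since pairs of trees with a common vertex contribute zero to the product $BC$.
\end{proof}

\section{Constructing the Manifolds}

\begin{proposition}\label{models}
For every hypergraph $\Gamma$ there is a three-manifold $Y_\Gamma$, with $H_1(Y_\Gamma;\Z)$ free on classes $\xi_v$, such that $\mu_{Y_\Gamma}=\mu_\Gamma$ and $C(Y_\Gamma)\simeq K(\tau_\Gamma)$. Here the $t_v$ are the dual basis of $H^1(Y_\Gamma;\Z)$.
\end{proposition}

\begin{proof}
If the edges of $\Gamma$ are pairwise disjoint, the only trees are single edges. Take a connected sum of one $\mathbb T^3$ for each edge and one $S^1\times S^2$ for each isolated vertex, and apply Lemma~\ref{base} and (F2).

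Every hypergraph is obtained from one with disjoint edges by repeatedly identifying two vertices that share no edge. It therefore suffices to pass from $\Gamma$ to the hypergraph $\Gamma'$ of Lemma~\ref{trees}. Let $Y_{\Gamma'}$ be an integral surgery on a knot in $Y_\Gamma$ representing $\xi_v-\xi_{v'}$. The annihilator of this class is generated by $t_vt_{v'}$ and the remaining $t_w$. Lemma~\ref{surgery} gives $\mu_{Y_{\Gamma'}}=\mu_{\Gamma'}$, and Lemmas~\ref{surgery}, \ref{merge} and \ref{trees} give $C(Y_{\Gamma'})\simeq K(\tau_{\Gamma'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Let $\Gamma$ have $|\mu_I|$ copies of each triple $I$, ordered so that $\mu_\Gamma=\mu_Y$. By (F5) and Proposition~\ref{models},
\[
HF^\infty(Y,\spinc)\cong HF^\infty(Y_\Gamma,\spinc_0)\cong H_*(\Lambda_V,\tau_\Gamma).
\]
A tree cannot contain two copies of one triple. Thus a tree $T$ of triples is counted $\prod_{I\in T}|\mu_I|$ times in $\tau_\Gamma$. Reducing mod 2 gives the stated differential.
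\end{proof}

\section{When the Higher Differentials Vanish}

A graded $\kk$-module is determined by its ranks in even and odd degrees. For $b_1>0$ our complexes have Euler characteristic zero, so these two ranks are equal. For $b_1=0$ both sides of \eqref{claim} are $\kk$. Hence \eqref{claim} is equivalent to equality of total ranks. From now on we set $U=1$ and compute dimensions.

\begin{lemma}\label{blocks}
Let $\E$ be a field of characteristic 2, let $N$ be the exterior algebra over $\E$ on $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$, and put $p_j=\alpha_j\beta_j$. For $J\subset\{1,\dots,g\}$, let $A_J=\E[p_j:j\in J]/(p_j^2)$, with the other $p_j$ acting by zero.
\begin{enumerate}
\item[(a)] As a module over $\E[p_1,\dots,p_g]$, the algebra $N$ is the direct sum over all $J$ of $2^{g-|J|}$ copies of $A_J$.
\item[(b)] If $f_1,\dots,f_m\in A_J$ have no constant terms and have linearly independent linear terms, then $\dim A_J/(f_1,\dots,f_m)=2^{|J|-m}$.
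\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the tensor product of the decompositions $\langle1,p_j\rangle\oplus\langle\alpha_j\rangle\oplus\langle\beta_j\rangle$. For (b), extend the $f_i$ to $|J|$ elements without constant terms whose linear terms form a basis. These elements generate $A_J$ and have square zero. They are therefore the images of the $p_j$ under an automorphism of $A_J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{survives}]
Write $\mu$ for $\mu_Y$ mod 2 and $n=b_1(Y)$. Filter the complex of Theorem~\ref{formula} by the number of $\xi$'s. The first differential in the spectral sequence is multiplication by $\mu$, and the later ones raise the number of $\xi$'s by at least five. This proves the inequality.

Suppose $\mu$ is divisible by a linear form. Since $GL_n(\Z)\to GL_n(\F)$ is onto, we may choose the basis so that $\mu=x\sum_{j=1}^gp_j$, where $p_j=\alpha_j\beta_j$ and $x,\alpha_j,\beta_j$ are distinct basis vectors. The tree sum is then $x\big(\prod_j(1+p_j)+1\big)$. The remaining basis vectors contribute the same tensor factor to both complexes, so we omit them. The homology of multiplication by $xf$ has dimension $2\dim N/(f)$. By Lemma~\ref{blocks}, this is the same for $f=\sum p_j$ and for $f=\prod(1+p_j)+1$.

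Now suppose that $\mu$ is not divisible by a linear form and that $1\le n\le8$. Multiplication by $\mu$ is then injective on $\Lambda^0$ and $\Lambda^1$, so its homology vanishes in exterior degrees $0$ and $1$. It is self-adjoint for the perfect pairing given by the top coefficient of a product, so its homology also vanishes in degrees $n-1$ and $n$. The remaining degrees differ by at most $n-4<5$, and all later differentials vanish.
\end{proof}

\section{The Counterexample}

\begin{proof}[Proof of Theorem~\ref{counterexample}]
Let $\Gamma$ have the fifteen monomials of the given form as its edges, and take $Y=Y_\Gamma$. By Proposition~\ref{models}, we must compare multiplication by $\mu_\Gamma$ with multiplication by $\tau_\Gamma$. Dimensions are unchanged by extending scalars to
\[
\E=\F_4=\{0,1,\lambda,\bar\lambda\},\qquad \bar\lambda=\lambda^2,\quad\lambda+\bar\lambda=\lambda\bar\lambda=1.
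\]
Let $N$ be the exterior algebra over $\E$ on the twelve variables $a_j,b_j,c_j,d_j$, and write $\mu_\Gamma=x\omega_1+y\omega_2$.

Every edge contains exactly one of $x,y$. A tree that avoids $y$ is a nonempty set of edges through $x$ that are otherwise disjoint, and similarly with $x$ and $y$ exchanged. Therefore
\[
\tau_\Gamma=xf_1+yf_2+xy\rho,
\]
where $\rho\in N$ has only terms of odd degree and
\begin{align*}
1+f_1&=\prod_j(1+a_jd_j)(1+b_jc_j)(1+c_jd_j),\\
1+f_2&=\prod_j(1+a_jb_j)(1+c_jd_j).
\end{align*}

\medskip\noindent\emph{Step 1: reduction to two quotients of $N$.}
For $g_1,g_2\in N$, consider the Koszul complex $N\to xN\oplus yN\to xyN$ with differential $xg_1+yg_2$. Its last homology group is $N/(g_1,g_2)$. Its first is the annihilator of $(g_1,g_2)$, which is dual to $N/(g_1,g_2)$ under the top coefficient pairing. The Euler characteristic is zero, so the total homology has dimension $4\dim N/(g_1,g_2)$. In particular,
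\begin{equation}\label{hcrank}
\rk HC^\infty(Y)=4\dim N/(\omega_1,\omega_2).
\end{equation}

For $\tau_\Gamma$, filter by the degree in $x$ and $y$. After the Koszul differential for $f_1,f_2$ there is one more differential. It is multiplication by $\rho$, from the annihilator of $(f_1,f_2)$ to $N/(f_1,f_2)$, and we claim that it vanishes. The derivation $\partial=\partial/\partial a_j$ of $N$ satisfies $\partial f_2=b_j(1+f_2)$. If $f_2z=0$, then
\[
0=\partial(f_2z)=b_jz+f_2\,\partial z,
\]
so $b_jz\in(f_2)$. By the symmetry of $f_2$, the same holds for each of the twelve variables. Since $\rho$ has no constant term, $\rho z\in(f_2)$. Hence
\begin{equation}\label{hfrank}
\rk HF^\infty(Y,\spinc_0)=4\dim N/(f_1,f_2).
\end{equation}

\medskip\noindent\emph{Step 2: a change of basis.}
Put
\[
p_j=(a_j+\lambda c_j)(b_j+\lambda d_j),\qquad q_j=(a_j+\bar\lambda c_j)(b_j+\bar\lambda d_j).
\]
The twelve linear factors form a basis for the linear forms in $N$. Direct expansion gives
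\begin{gather*}
p_j+q_j=a_jd_j+b_jc_j+c_jd_j,\qquad \bar\lambda p_j+\lambda q_j=a_jb_j+c_jd_j,\\
p_jq_j=a_jb_jc_jd_j .
\end{gather*}
It follows that
\begin{align*}
\omega_1&=\sum_j(p_j+q_j), & 1+f_1&=\prod_j(1+p_j)(1+q_j),\\
\omega_2&=\sum_j(\bar\lambda p_j+\lambda q_j), & 1+f_2&=\prod_j(1+\bar\lambda p_j)(1+\lambda q_j).
\end{align*}

\medskip\noindent\emph{Step 3: the count.}
Apply Lemma~\ref{blocks}(a) to the six elements $p_j,q_j$. Say that a summand has type $(r,s)$ if it involves $r$ of the $p_j$ and $s$ of the $q_j$. There are $\binom3r\binom3s2^{6-r-s}$ summands of this type.

If $r,s\ge1$, then $\omega_1,\omega_2$ are linearly independent in the summand, and they are the linear terms of $f_1,f_2$. By Lemma~\ref{blocks}(b), both quotients of the summand have dimension $2^{r+s-2}$. These types contribute $7\cdot7\cdot16=784$ to each quotient of $N$. The type $(0,0)$ contributes $64$ to each.

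Consider a summand of type $(r,0)$ with $r\geq1$, and let $\sigma_i$ be the elementary symmetric functions of its $p_j$. In this summand $(\omega_1,\omega_2)=(\sigma_1)$, so the first quotient has dimension $2^{r-1}$. Since $\sigma_3=\sigma_1\sigma_2$ and $\sigma_2^2=0$, we have
\begin{align*}
f_1&=\sigma_1+\sigma_2+\sigma_3=(1+\sigma_2)(\sigma_1+\sigma_2),\\
f_2&=\bar\lambda\sigma_1+\lambda\sigma_2+\sigma_3=(1+\lambda\sigma_2)(\bar\lambda\sigma_1+\lambda\sigma_2).
\end{align*}
The first factors are units and $\lambda\ne\bar\lambda$, so $(f_1,f_2)=(\sigma_1,\sigma_2)$. If $r\le2$, then $\sigma_2\in(\sigma_1)$ and the two quotients agree. If $r=3$, the quotient by $\sigma_1$ is $\E[p_1,p_2]/(p_1^2,p_2^2)$, and in it
\[
\sigma_2=p_1p_2+(p_1+p_2)^2=p_1p_2\neq0 .
\]
The two quotients then have dimensions $4$ and $3$. The types $(0,s)$ are symmetric.

There are $96$, $48$ and $8$ summands of types $(1,0)$, $(2,0)$ and $(3,0)$. Therefore
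\begin{align*}
\dim N/(\omega_1,\omega_2)&=784+64+2(96\cdot1+48\cdot2+8\cdot4)=1296,\\
\dim N/(f_1,f_2)&=784+64+2(96\cdot1+48\cdot2+8\cdot3)=1280 .
\end{align*}
By \eqref{hcrank} and \eqref{hfrank}, the two ranks are $5184$ and $5120$.
\end{proof}

\begin{remark}\label{check}
The failure of \eqref{claim} can be confirmed without Sections 2--5. By \cite{lme,klt}, $HF^\infty$ is computed mod 2 by multiplication by $\mu+\tau_5+\cdots$. Here $\tau_5=\mu^{\circ2}$ is the sum of $\xi_{I\cup J}$ over unordered pairs of edges with $|I\cap J|=1$, and the omitted terms have higher exterior degree. It suffices to show that $d_5\ne0$ in the spectral sequence of the exterior degree filtration.

Put $P=\sum p_j$, $Q=\sum q_j$, $x'=x+\bar\lambda y$ and $y'=x+\lambda y$. Taking terms of degree four in Step 2 gives
\[
\mu=x'P+y'Q,\qquad \tau_5\equiv y'\sigma_2(p)+x'\sigma_2(q)+(x+y)PQ \pmod{xy}.
\]
The elements
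\[
u=P\prod_j(a_j+\bar\lambda c_j),\qquad u'=x'\prod_j(b_j+\bar\lambda d_j)
\]
are both killed by $\mu$, while
\[
\tau_5uu'=xy\,p_1p_2p_3\,q_1q_2q_3\neq0 .
\]
Thus $\tau_5u$ is not a multiple of $\mu$, and $d_5[u]=[\tau_5u]\ne0$.
\end{remark}

\begin{remark}\label{gap}
The problem in \cite{lidman} lies in Lemma 9.3, which asserts that a map $\Gamma^{-K}$ in the surgery complex acts on homology as exactly $Id+(d_3^K)_*$. This is deduced from the inductive hypothesis that a spectral sequence degenerates. That hypothesis identifies only the leading term of $\Gamma^{-K}+Id$ with respect to the filtration. Indeed, Lemma 10.1 of that paper finds that for $K=K_1\#K_2$ the corresponding operator has the additional term $(d_3^{K_1})_*\circ(d_3^{K_2})_*$. The form assumed for $K_1$ and $K_2$ is thus not recovered for $K$, and the induction does not close.

The additional term is the product $BC$ in Lemma~\ref{merge}. Under iteration, such terms turn $\sum p_j$ into $\prod(1+p_j)+1$. For one two-form this does not change the rank, as Corollary~\ref{survives} shows. For the pair $\omega_1,\omega_2$ above, it does.
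\end{remark}

\end{document}
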